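\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fs}{\mathcal{F}}
\newcommand{\es}{\mathcal{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KK}{\widehat{\mathbb{K}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
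\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\syl}{\mathrm{Syl}}

\begin{document}

\title[Fusion systems for $\G_2(p^n)$ and $\PSU_4(p^n)$]{A Short Classification of the Fusion Systems on a Sylow $p$-subgroup of $\G_2(p^n)$ or $\PSU_4(p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of van Beek's classification of the saturated fusion systems on a Sylow $p$-subgroup of $\G_2(p^n)$ or $\PSU_4(p^n)$. Apart from four small cases quoted from earlier work, it uses no classification of amalgams, no classification of finite simple groups and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of van Beek's article \cite{vB1}, which determines the saturated fusion systems on a Sylow $p$-subgroup of $\G_2(q)$ or $\PSU_4(q)$, where $q=p^n$. That theorem extended work on the case $q=p$ by Parker and Semeraro \cite{PS}, by Baccanelli, Franchi and Mainardis \cite{BFM} and by Moragues Moncho \cite{Mor}. Its method was later carried over to the remaining groups of Lie rank $2$ in \cite{vB3}.

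The proof in \cite{vB1} lists all subgroups that could be centric and radical, and prunes the list with theorems of Henke \cite{Hen} and Bender. It finds the automizers from further recognition theorems, one of which depends on the classification of finite simple groups. It then identifies the fusion system through the classification of rank $2$ amalgams in \cite{vB2}, which builds on that of weak BN-pairs \cite{DS}. The case $q=2$ is done by computer. We replace each of these steps by a direct argument.

Here is the theorem, with its outcomes written out. The groups $Q_1,Q_2\le S$ are the unipotent radicals of the two maximal parabolic subgroups, numbered as in Section~\ref{s:sylow}.

\begin{main}
Let $G$ be $\G_2(q)$ or $\PSU_4(q)$, let $S\in\syl_p(G)$, and let $\fs$ be a saturated fusion system on $S$. Then either $G=\G_2(7)$ and $\fs$ is one of the $27$ exotic systems of \cite{PS}, or $\fs\cong\fs_S(M)$ where one of the following holds:
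\begin{enumerate}
\item $M=S:\Out_\fs(S)$;
\item $M=Q_i:\Out_\fs(Q_i)$, and either $O^{p'}(\Out_\fs(Q_i))\cong O^{p'}(\Out_G(Q_i))$, or $i=1$ and $G$ is $\G_2(2)$, $\G_2(5)$, $\G_2(7)$ or $\PSU_4(3)$;
\item $G\le M\le\Aut(G)$ and $|M:G|$ is prime to $p$;
\item $G=\G_2(2)$ and $M$ is $2^3{\cdot}\PSL_3(2)$, $\mathrm{M}_{12}$ or $\G_2(3)$;
\item $G=\G_2(5)$ and $M$ is $5^3{\cdot}\SL_3(5)$, $\mathrm{Ly}$, $\mathrm{HN}$, $\Aut(\mathrm{HN})$ or $\mathrm{B}$;
\item $G=\G_2(7)$ and $M$ is the Monster;
\item $G=\PSU_4(2)$ and $M$ is $2^4:(\Sym(3)\times2)$, $2^4:(\Sym(3)\times\Sym(3))$, $2^3:\PSL_3(2)$ or $\PSL_4(2)$; or
\item $G=\PSU_4(3)$ and $M$ is $\mathrm{McL}$, $\Aut(\mathrm{McL})$, $\mathrm{Co}_2$, $\PSU_6(2)$ or $\PSU_6(2).2$.
\end{enumerate}
In particular, if $O_p(\fs)=1$ then $\fs$ is the fusion system of an almost simple group, or is exotic with $G=\G_2(7)$.
\end{main}

In the four exceptions in (ii), $Q_1$ is extraspecial. The system $\fs$ is then determined by $\Out_\fs(Q_1)$, which is a subgroup of $\mathrm{O}_4^+(2)$ or $\mathrm{GSp}_4(p)$ having $\Out_S(Q_1)$ as a non-normal Sylow $p$-subgroup.

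The proof runs as follows. Section~\ref{s:prelim} contains some elementary lemmas on modules. The first, an orbit count, lets us find the essential subgroups directly, so we neither need nor obtain the lists of centric radical subgroups in \cite{vB1}. Section~\ref{s:sylow} describes $S$ and its automorphisms. Section~\ref{s:fusion} contains the substitute for the amalgam theory. When $Q_1$ and $Q_2$ are both essential, $\fs$ contains a torus of $G$. The torus singles out the root groups, and uniqueness in the Bruhat decomposition forces the Weyl elements of $\fs$ to be those of $G$. The last three sections treat $\G_2(2^n)$, $\G_2(p^n)$ for $p$ odd, and $\PSU_4(p^n)$. In the unitary case, Parseval's identity takes the place of the classification of finite simple groups.

Besides standard facts from \cite{AKO,ATLAS,GLS3}, we use Dickson's and Mitchell's lists of subgroups of $\SL_2(q)$ and $\Sp_4(q)$, and one cohomology group from \cite{Bell}. For the four groups $\G_2(3)$, $\G_2(5)$, $\G_2(7)$ and $\PSU_4(3)$ we quote the systems with $O_p(\fs)=1$ from \cite{PS,BFM}, papers on which \cite{vB1} also relies. Computers and the classification of finite simple groups enter only through this quotation.

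Our notation for fusion systems is that of \cite{AKO}. Groups act on the right, and $A:B$ and $A{\cdot}B$ denote split and non-split extensions. We write $\K\subset\KK$ for the fields of orders $q$ and $q^2$.

\section{Preliminaries: Groups and Modules}\label{s:prelim}

In the first two lemmas, $L$ is a finite group with a strongly $p$-embedded subgroup $B$, $T\in\syl_p(B)$, and $V$ is a faithful $\GF(p)L$-module. Choose $L_0$ minimal subject to $T\le L_0\not\le B$. As $L_0$ is not a $p$-group, it has a non-trivial composition factor $U$ on $V$. Minimality gives
\begin{equation}\label{gen}
L_0=\langle T,t^g\rangle=\langle T^g,t\rangle\quad\text{for all } 1\ne t\in T \text{ and } g\in L_0\setminus B.
\end{equation}
Related inequalities to the following ones appear in \cite{OV,Hen}.

\begin{lemma}\label{count}
Let $A\le T$. The following hold for $U$, and hence also with $V$ in place of $U$:
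\begin{enumerate}
\item $|A|\le|[U,A]|$ and $|A|\le|U:C_U(A)|$; and
\item if $|[U,A]|\le|A|$, then $|A|\le|[U,t]|$ for all $1\ne t\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g\in L_0\setminus B$ and $0\ne v\in C_U(T^g)$. By \eqref{gen}, $v$ has trivial stabilizer in $T$. Since $v^A\subseteq v+[U,A]$, the first inequality follows. The second is the first for the dual of $U$.

In (ii) we have $v^A=v+[U,A]$. Suppose that $0\ne w\in[U,A]\cap C_U(t^g)$. Then $v+w=v^a$ with $1\ne a\in A$, and this vector is fixed by $T^{ga}$ and by $t^g$. These generate $L_0$ by \eqref{gen}, because $a\notin B^g$. This is absurd, so $|A|\le|U:C_U(t^g)|=|[U,t]|$.
\end{proof}

The next lemma is an easy special case of Henke's theorem \cite{Hen}.

\begin{lemma}\label{sl2}
Suppose that $[V,T]\le C_V(T)$, and that $V/C_V(T)$, $T$ and $[V,T]$ are identified with $\K$ so that the commutator map is multiplication.
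\begin{enumerate}
\item If $|V|=q^2$, then $O^{p'}(L)\cong\SL_2(q)$.
\item For each $c\in\K^\times$, some element of $N_{O^{p'}(L)}(T)$, of the same order as $c$, acts on $V/C_V(T)$, $C_V(T)/[V,T]$ and $[V,T]$ as $c^{-1}$, $1$ and $c$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{count}, $|U|\ge|U:C_U(T)|\,|[U,T]|\ge q^2$. Suppose first that $|V|=q^2$, and put $Y=C_V(T)$. For any $g\notin B$ we may choose $L_0$ inside $\langle T,T^g\rangle$, so this group is irreducible and $Y\cap Y^g=0$. Fix such a $g$ and identify $V=Y^g\oplus Y$ with $\K^2$. The $\K$-lines of $V$ are $Y$ and the $Y^{gt}$ with $t\in T$, and they come from distinct cosets of $B$. So any conjugate of $Y$ meets only one line non-trivially, and equals it. Thus $L$ permutes the lines and is $\K$-semilinear. Hence $O^{p'}(L)=\SL_2(q)$, and diagonal matrices give (ii).

In general $[V,L_0]=[V,T]+[V,T]^g$, with $g\in L_0\setminus B$, has order at most $q^2$, so it is $U$. Then $V=U+C_V(T)$, $C_U(T)=[V,T]$, and $L_0$ is faithful on $U$ since $O_p(L_0)=1$. Now apply the first case to $L_0$ and $U$.
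\end{proof}

We use two facts about $\SL_2(q)$ and $\PSL_2(q)$ for $q\ge4$ \cite[Theorems 2.5.12 and 6.1.2]{GLS3}. An automorphism centralizing a Sylow $p$-subgroup $T$ is conjugation by an element of $T$. Also, the Schur multiplier of $\SL_2(q)$ is a $p$-group.

\begin{lemma}\label{schur}
Let $q\ge4$, $L=O^{p'}(L)$, $T\in\syl_p(L)$, and let $Y$ be a normal $p'$-subgroup with $L/Y\cong\SL_2(q)$. If $Y$ is central, or if $q>p$ and $N_L(T)$ is strongly $p$-embedded, then $Y=1$.
\end{lemma}
\begin{proof}
In the second case $Y=\langle C_Y(t)\mid 1\ne t\in T\rangle\le N_L(T)$, so $[Y,T]=1$ and again $Y$ is central. Thus $L$ is a perfect central extension of $\SL_2(q)$ by a $p'$-group.
\end{proof}

\begin{lemma}\label{bruhat}
Let $V=V_1\oplus\dots\oplus V_k$, and let $\Lambda\le\Aut(V)$ be the group of block lower unitriangular matrices. If $s,w\in\Aut(V)$ both reverse the order of the summands and $s\in\Lambda w\Lambda$, then $s=w$.
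\end{lemma}
\begin{proof}
Write $s=awb$ with $a,b\in\Lambda$. Then $w^{-1}aw=(w^{-1}s)b^{-1}$. The left side is upper unitriangular, and the right side is lower triangular with diagonal part $w^{-1}s$.
\end{proof}

The last two lemmas are needed only for $\PSU_4(q)$. The first is an additive form of the eigenvalue bound for point--hyperplane incidences; compare \cite{Hae}.

\begin{lemma}\label{parseval}
Let $V$ be a finite abelian group with subgroups $Z_j\le W_j$ for $1\le j\le k$, where $|Z_j|=a>1$. If $V=Z_j\oplus W_l$ whenever $j\ne l$, then $k\le a+|V|^{1/2}$.
\end{lemma}
\begin{proof}
Assume $k\ge2$. The set $O=\bigcup_jZ_j\setminus\{0\}$ has $k(a-1)$ elements. There are also $k(a-1)$ non-trivial characters $\chi$ of $V$ that are trivial on some $W_l$, and each has $\sum_{v\in O}\chi(v)=(a-1)-(k-1)$. Parseval's identity gives $k(a-1)(a-k)^2\le|V|\,k(a-1)$.
\end{proof}

\begin{lemma}\label{homog}
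Let $\Delta,j:\KK\to\K$ be functions such that $t\mapsto u\Delta(t)-j(ut)$ is $\K$-linear for each $u\in\K$. Then $\Delta(ut)=u\Delta(t)$ for all $u\in\K^\times$ and $t\in\KK$.
\end{lemma}
\begin{proof}
The map $\ell_u(t)=u^{-1}\Delta(ut)-\Delta(t)$ is $\K$-linear. Hence $\ell_{uv}(t)=v^{-1}\ell_u(vt)+\ell_v(t)=\ell_u(t)+\ell_v(t)$. A homomorphism from $\K^\times$ to a $p$-group is trivial.
\end{proof}

\section{Sylow $p$-subgroups of $\G_2(p^n)$ and $\PSU_4(p^n)$}\label{s:sylow}

Let $\alpha$ and $\beta$ be the short and long simple roots of $G$, let $X_r$ be the root groups, and let $Z$ be the highest root group. Let $\alpha_1$ be the simple root orthogonal to the highest root, and $\alpha_2$ the other one. So $\alpha_1=\alpha$ for $\G_2(q)$ and $\alpha_1=\beta$ for $\PSU_4(q)$. Then $Q_i$ is the product of the positive root groups other than $X_{\alpha_i}$.

Put $W=Q_1\cap Q_2$, so that $S/W\cong X_\alpha\times X_\beta$ is a $\K$-space. An element $x\in S\setminus(Q_1\cup Q_2)$ is \emph{regular}, and its \emph{line} is the preimage in $S$ of the $\K$-span of $xW$. The elements of this line outside $W$ are regular. A subgroup with no regular element lies in $Q_1$ or in $Q_2$.

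For $G=\G_2(q)$, number the root groups of $\alpha$, $\beta$, $\alpha+\beta$, $2\alpha+\beta$, $3\alpha+\beta$, $3\alpha+2\beta$ as $X_1,\dots,X_6$. Put $S_j=X_j\cdots X_6$, $S_7=1$ and $P=S_4$. Thus $Q_1=S_2$, $W=S_3$, $Z=S_6$ and $Q_2=X_1W$. Up to signs, which will not matter, the non-trivial commutators are
\begin{gather*}
[x_1(t),x_2(u)]=x_3(tu)x_4(t^2u)x_5(t^3u)x_6(2t^3u^2),\\
[x_1(t),x_3(u)]=x_4(2tu)x_5(3t^2u)x_6(3tu^2),\qquad [x_1(t),x_4(u)]=x_5(3tu),\\
[x_2(t),x_5(u)]=x_6(tu),\qquad [x_3(t),x_4(u)]=x_6(3tu).
\end{gather*}

For $G=\PSU_4(q)$, put $P=Z$. Let $N:\KK\to\K$ be the norm and $b$ its polar form. Then $Q_2=X_\beta\times X_{\alpha+\beta}\times Z=\K\oplus\KK\oplus\K$, and $t\in X_\alpha=\KK$ acts on it by
\begin{equation}\label{action}
(u,m,z)^t=(u,\ m+tu,\ z+b(t,m)+N(t)u).
\end{equation}
So $X_\alpha$ acts as a Sylow $p$-subgroup of the group $\Omega_4^-(q)\cong\PSL_2(q^2)$ of the form $N(m)-uz$.

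\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item Elements with images $(t,u)$ and $(t',u')$ in $S/W$ have commutator $\pm(tu'-t'u)$ in $W/P$. So an element that commutes modulo $P$ with a regular element $x$ lies in the line of $x$.
\item If $G\ne\G_2(3^n)$, then $Q_1$ is special with centre $Z$, and commutation is a symplectic form on $Q_1/Z\cong\K^4$. If $p=2$, squaring is a quadratic form of plus type. Automorphisms of $Q_1$ that centralize $Z$ act $\K$-linearly on $Q_1/Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
An additive bijection preserving a non-degenerate $\K$-bilinear form is $\K$-linear. The rest is read off from the formulas.
\end{proof}

\begin{lemma}\label{smallp}
Let $G=\G_2(q)$ with $p\le3$, and let $E\le S$ contain $Z(S)$ and a regular element $x$. Then $x^p\ne1$. Moreover, $E$ meets each term of the following central series in a characteristic subgroup of $E$: the series $1<Z<S_5<W<S$ if $p=2$, and the series $1<Z(S)<W<S$ if $p=3$.
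\end{lemma}
\begin{proof}
Let $x$ have image $(t,u)$ in $S/W$. If $p=3$, then $x^3\equiv x_4(\pm t^2u)$ modulo $S_5$. Also $W$ is elementary abelian and $C_W(x)=X_4X_6=Z(S)$. By Lemma~\ref{basic}(i), $\Omega_1(Z(E))=Z(S)$ and $E\cap W=\{y\in E\mid y^3=1,\ [y,E]\le Z(S)\}$.

If $p=2$, then $x^2\equiv x_3(tu)$ modulo $S_4$. By Lemma~\ref{basic}(i), any $y$ with $y^2,[y,x]\in S_5$ lies in $W$, say $y\in x_3(a)x_4(c)S_5$. Then $y^2=x_6(ac)$, and $[y,x]\equiv x_5(t^2a+tc)$ modulo $Z$. So $y^2=1$ and $[y,x]\in Z$ force $y\in S_5$. As $C_{S_5}(x)=Z$, we get in turn $\Omega_1(Z(E))=Z$,
\begin{align*}
E\cap S_5&=\{y\in E\mid y^2=1,\ [y,E]\le Z\},\\
E\cap W&=\{y\in E\mid y^2\in E\cap S_5,\ [y,E]\le E\cap S_5\}.\qedhere
\end{align*}
\end{proof}

Let $\Theta\le\Aut(G)$ be generated by the diagonal and field automorphisms, and by the graph automorphism if $G=\G_2(3^n)$. It acts faithfully on $S/W$, and we also view it as a subgroup of $\Aut(S)$. Let $\delta(\lambda,\mu)$ be the diagonal automorphism acting as $\lambda$ on $X_\alpha$ and as $\mu$ on $X_\beta$. For a root $r$ and $c\in\K^\times$, let $h_r(c)\in\Theta$ act on each $X_{r'}$ as $c^{\langle r',r^\vee\rangle}$. For $G=\G_2(q)$ we have
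\begin{equation}\label{coroots}
C_\Theta(X_6)=h_\alpha(\K^\times)\quad\text{and}\quad C_\Theta(X_4)=h_\beta(\K^\times),
\end{equation}
both of order $q-1$. For $p\ge5$ the next result goes back to Gibbs \cite{Gib}.

\begin{proposition}\label{aut}
There is a normal $p$-subgroup $C$ of $\Aut(S)$, centralizing $S/W$, such that $C\Theta=\Aut(S)$, except that $C\Theta$ may have index $2$ when $G=\G_2(2^n)$. Every $p'$-subgroup of $\Aut(S)$ is $C$-conjugate to a subgroup of $\Theta$.
\end{proposition}
\begin{proof}
For $\G_2(q)$ with $p\ge5$, the subgroups $Z$, $S_5$, $P$, $W$ are the terms of the upper central series. For $p=2$, the subgroups $Z$, $S_5$, $W$ are characteristic by Lemma~\ref{smallp}, and $P$ is one of the two maximal elementary abelian subgroups of $W$. In both cases $Q_1=C_S(W/Z)$ and $Q_2=C_S(S_5)$. For $p=3$ we have $Q_1\cup Q_2=\{y\mid y^3=1\}$ and $P=Z(Q_2)$, and the graph automorphism interchanges $Q_1$ and $Q_2$. For $\PSU_4(q)$ we have $W=S'$ and $Q_2=C_S(W)$, and $Q_1/Z$ is the only abelian subgroup of order $q^4$ in $S/Z$.

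Let $C$ consist of the automorphisms that centralize $S/W$ and normalize $P$. It is a $p$-group, because $W=\Phi(S)$ unless $G$ is $\G_2(2)$ or $\G_2(3)$. In the first case $|W:\Phi(S)|=2$. In the second, $C$ centralizes both groups $W/Z(Q_i)$ by Lemma~\ref{basic}(i) and symmetry, and so centralizes $W/\Phi(S)$.

It suffices to show that an automorphism $\phi$ normalizing $Q_1$, $Q_2$ and $P$ lies in $C\Theta$. Let $f$, $g$ and $f'$ be the additive maps it induces on $X_\alpha W/W$, $X_\beta W/W$ and $W/P$. Then $f'(tu)=f(t)g(u)$. Composing with a diagonal automorphism, assume $f(1)=g(1)=1$. Then $f'=f$ and $g$ is an automorphism of $\K$. Composing with a field automorphism, assume $g=1$, so that $f$ is $\K$-linear. For $\G_2(q)$ this gives $\phi\in C$.

For $\PSU_4(q)$, $\phi$ sends $b(t,m)\in Z$ to $b(f(t),f(m))$, so it acts on $Z$ as a scalar $\kappa$. Write $(u,0,0)^\phi=(u,e(u),*)$ and $(0,m,0)^\phi=(0,f(m),j(m))$. Put $\Delta(t)=N(f(t))-\kappa N(t)$. Applying $\phi$ to $[(u,0,0),t]=(0,tu,N(t)u)$ gives
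\[u\Delta(t)=j(ut)-b(f(t),e(u)).\]
As $\Delta$ is a quadratic form, Lemma~\ref{homog} gives $\Delta=0$ if $q>2$. If $q=2$, then $\Delta=0$ because $N(t)=1$ for all $t\ne0$. So $f$ is an isometry of $N$ fixing $1$, that is, $f$ is the identity or $t\mapsto t^q$. Hence $\phi\in C\Theta$. The last assertion follows by Schur--Zassenhaus.
\end{proof}

When $W=S'$, the group $C$ centralizes every lower central factor of $S$, and in particular centralizes $Z$.

\section{Fusion Systems}\label{s:fusion}

From now on $\fs$ is a saturated fusion system on $S$, and $\es(\fs)$ is its set of essential subgroups. We use three results from \cite[I.3.5, I.4.5, I.4.9]{AKO} freely.
\begin{itemize}
\item The groups $\Aut_\fs(E)$ with $E\in\es(\fs)\cup\{S\}$ generate $\fs$.
\item A subgroup is normal in $\fs$ if and only if it is an $\Aut_\fs(E)$-invariant subgroup of each such $E$.
\item If $Q$ is centric and normal in $\fs$, then $\fs=\fs_S(M)$ for a finite group $M$, the \emph{model}, with $S\in\syl_p(M)$, $Q\trianglelefteq M$ and $C_M(Q)\le Q$. Moreover $\Aut_\fs(Q)$ determines $\fs$ up to isomorphism.
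\end{itemize}
A group \emph{stabilizes} a chain of subgroups if it centralizes each factor.

\begin{lemma}\label{ess}
Let $E\in\es(\fs)$ and $T=\Out_S(E)\cong N_S(E)/E$.
\begin{enumerate}
\item $\Out_\fs(E)$ is faithful on $E/\Phi(E)$, so Lemma~\ref{count} applies to this module.
\item A subgroup of $N_S(E)$ that stabilizes a chain of characteristic subgroups running from $E$ to $1$ lies in $E$.
\item Suppose that no essential subgroup properly contains $E$. Then every element of $\Aut_\fs(E)$ that normalizes a non-trivial subgroup of $T$ extends to an element of $\Aut_\fs(S)$. In particular, the normalizer of $T$ is strongly $p$-embedded in $\Out_\fs(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are standard. Parts (i) and (ii) follow from coprime action, as $O_p(\Out_\fs(E))=1$ and $C_S(E)\le E$. In (iii), saturation extends the automorphism to a larger subgroup. No essential subgroup can occur in the Alperin--Goldschmidt factorization of this extension.
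\end{proof}

\begin{lemma}\label{inQ}
If $G\ne\G_2(3^n)$, then no proper subgroup of $Q_1$ is essential.
\end{lemma}
\begin{proof}
Let $E<Q_1$ be essential. Then $[E,Q_1]\le Z\le E$, so $|Q_1:E|\le q$ by Lemma~\ref{count}(i). For each maximal subgroup $Z_0$ of $Z$, the abelian subgroups of the extraspecial group $Q_1/Z_0$ have index at least $q^2$. Hence $E'=Z$ and $Q_1$ centralizes $E/\Phi(E)$, a contradiction.
\end{proof}

By Proposition~\ref{aut} we may, and always do, assume that $\Aut_\fs(S)=\Inn(S)D$ for a $p'$-subgroup $D\le\Theta$.

\begin{proposition}\label{one}
If $\es(\fs)=\emptyset$, then $\fs=\fs_S(S:D)$. If $\es(\fs)=\{Q_i\}$, then $\fs=\fs_S(Q_i:\Out_\fs(Q_i))$.
\end{proposition}
\begin{proof}
The first statement is clear. In the second, $Q_i$ is normal in $\fs$. Let $M$ be the model. Then $X_{\alpha_i}D$ is a complement to $Q_i$ in $N_M(S)=S:D$, and $N_M(S)/Q_i$ is strongly $p$-embedded in $M/Q_i$. Restriction to a strongly $p$-embedded subgroup is an isomorphism on $H^1$ and $H^2$ with coefficients in any abelian $p$-group. Working down the derived series of $Q_i$, we can therefore extend $X_{\alpha_i}D$ to a complement in $M$.
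\end{proof}

If $Q_i$ is essential, put $L_i=O^{p'}(\Out_\fs(Q_i))$ and $T_i=\Out_S(Q_i)$. Let $D_i$ be the group of elements of $N_D(Q_i)$ that induce elements of $L_i$. A $p'$-automorphism of $S$ that centralizes a centric subgroup is trivial. So saturation gives $N_{L_i}(T_i)=T_i:D_i$.

\begin{definition}
An essential subgroup $Q_i$ is \emph{standard} if $h_{\alpha_i}(\K^\times)\le D_i$ and $L_i\cong\SL_2(q)$. When $G=\PSU_4(q)$ and $i=2$, the second condition is replaced by the requirement that $L_2$ be conjugate to $\Omega_4^-(q)$ in $\Aut(Q_2)$.
\end{definition}

The next proof adapts the idea, used by Tits and Weiss for Moufang polygons \cite[Chapters 6 and 7]{TW}, that the commutator relations determine the Weyl elements.

\begin{theorem}\label{recog}
Suppose that $q\ge4$ and that $G$ is not $\G_2(5)$ or $\G_2(7)$. If $\es(\fs)=\{Q_1,Q_2\}$ and both subgroups are standard, then $\fs\cong\fs_S(GD)$.
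\end{theorem}
\begin{proof}
The group $D$ contains $H=\langle h_\alpha(\K^\times),h_\beta(\K^\times)\rangle$, and hence every $h_r(c)$. For a root $r$, let $r^\perp$ be the positive root orthogonal to it. Fix $i$, and put $H_i=\langle h_{\alpha_i}(\K^\times),h_{\alpha_i^\perp}(\K^\times)\rangle$. Two orthogonal coroots span a sublattice of index at most $2$ in the coroot lattice, so $H_i$ contains every $h_r(c^2)$.

Fix $1\ne x\in X_{\alpha_i}$. Let $w\in\Aut_G(Q_i)$ be induced by the Weyl element in $X_{-\alpha_i}xX_{-\alpha_i}$. Similarly, let $T^-$ be the second Sylow $p$-subgroup of $L_i$ normalized by $D_i$, and take $\bar s\in T^-xT^-$ interchanging $T_i$ and $T^-$. Then $\bar s$ inverts $D_i$. The $p'$-group $h_{\alpha_i^\perp}(\K^\times)$ centralizes $T_i$, so it centralizes $L_i$. Thus $\bar s$ acts on $H_i$ as $w$ does. By Schur--Zassenhaus, $\bar s$ lifts to $s\in\Aut_\fs(Q_i)$ normalizing $H_i$. Then $\theta=sw^{-1}$ centralizes $H_i$.

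\emph{Claim. We may assume that $\theta$ normalizes each root group of $Q_i$ outside $\Phi(Q_i)$.}

Let $c$ generate $\K^\times$ and let $X_r\le Q_i$. The element $h_{r^\perp}(c^2)\in H_i$ centralizes $X_r$. It acts on every other positive root group as $c^{2k}$, where $1\le|k|\le3$ for $\G_2(q)$ and $1\le|k|\le2$ for $\PSU_4(q)$. So its centralizer in $Q_i$ is $X_r$, and the claim follows, except in two cases.

Let $G=\PSU_4(5)$. If $i=1$, then $H_1=H$ and we use $c$ in place of $c^2$. If $i=2$, the root groups are the three non-isomorphic irreducible $D_2$-submodules of $Q_2$. Both $s$ and $w$ interchange the two of order $5$.

Let $G=\G_2(4)$, so that $D=H=H_i$. The argument still applies to short roots, and this suffices for $i=2$. For $i=1$ it also shows that $s$ normalizes $X_2X_5Z$, whose maximal elementary abelian subgroups are $X_2Z$ and $X_5Z$. The stabilizer of a singular point in $\mathrm{O}_4^+(4)$ is solvable, while $L_1=\langle T_1,\bar s\rangle$ is not. So $s$ interchanges these two subgroups. Hence $X_5^s$ is the graph of an $H$-homomorphism $f:X_2\cong S/Q_2\to Z$. The automorphism $y\mapsto yf(yQ_2)$ of $S$ is trivial on $Q_2$ and commutes with $D$. Conjugating $\fs$ by it changes neither $\Aut_\fs(Q_2)$ nor $\Aut_\fs(S)$, and arranges that $X_5^s=X_2$. Finally $s^2\in C_{\Inn(Q_1)}(H)=1$, so $X_2^s=X_5$. This proves the claim.

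Now $V=Q_i/\Phi(Q_i)$ is the direct sum of the root groups in the claim. Order them by the angle that their roots make with $\alpha_i$. Then $T_i$ is unitriangular, and both $w$ and $s$ reverse the order. So $T_i^w$ and $T_i^s$ lie in the opposite unitriangular group $\Lambda$, and both $s$ and $w$ act as elements of $\Lambda x\Lambda$. By Lemma~\ref{bruhat}, $\theta$ is trivial on $V$. By the claim it centralizes root groups that generate $Q_i$, so $s=w$. Therefore
\[O^{p'}(\Aut_\fs(Q_i))=\langle\Aut_S(Q_i),s\rangle=O^{p'}(\Aut_G(Q_i)).\]

The Cartan subgroup of $G$ is generated by its intersections with the groups $\langle X_{\alpha_i},X_{-\alpha_i}\rangle$. By the last equality and saturation, an element of such an intersection agrees on $Q_i$, modulo $\Aut_S(Q_i)$, with an element of $D$. Elements of $\Theta$ that agree in this way are equal. So $D$ contains the Cartan subgroup, and $\Aut_\fs(S)=\Aut_{GD}(S)$. The Frattini argument gives $\Aut_\fs(Q_i)=\Aut_{GD}(Q_i)$ for $i=1,2$. These three automizers generate both $\fs$ and $\fs_S(GD)$.
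\end{proof}

For four of the groups excluded from Theorem~\ref{recog} we quote earlier work.

\begin{theorem}\label{small}
Suppose that $O_p(\fs)=1$ and that $G$ is $\G_2(3)$, $\G_2(5)$, $\G_2(7)$ or $\PSU_4(3)$. Then $\fs$ is the fusion system of an almost simple group listed in \textup{(iii)}, \textup{(v)}, \textup{(vi)} or \textup{(viii)} of the Main Theorem, or $G=\G_2(7)$ and $\fs$ is one of $27$ exotic systems.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.1]{PS} and the main theorem of \cite{BFM}.
\end{proof}

\section{Fusion Systems on a Sylow $2$-subgroup of $\G_2(2^n)$}

In this section $G=\G_2(q)$ with $q$ even. Here $Z(Q_2)=\Phi(Q_2)=S_5$.

\begin{proposition}\label{ess2}
$\es(\fs)\subseteq\{Q_1,Q_2\}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{smallp} and \ref{ess}(ii), an essential subgroup $E$ contains no regular element. By Lemma~\ref{inQ} we need only exclude $E<Q_2$. In that case Lemma~\ref{ess}(ii), applied to $E\ge\Omega_1(Z(E))\ge1$, gives an involution $y\in Z(E)\setminus S_5$. The square of $x_1(t)x_3(u)x_4(v)$ is $x_5(t(tu+v))x_6(u(tu+v))$. So $y$ is $X_2$-conjugate into $X_jS_5$ for some $j\in\{1,3,4\}$, and $|E|\le|C_{Q_2}(y)|=|X_jS_5|=q^3$. Lemma~\ref{count}(i) now gives $q^2\le|Q_2:E|\le|E:S_5|\le q$, which is false.
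\end{proof}

For $t\ne0$, the subspace $[Q_1/Z,x_1(t)]$ has dimension $2$ and contains the non-singular vector $x_3(1)x_4(t)$. So $\Out_S(Q_1)$ acts as a subgroup of $\Omega_4^+(q)=\SL_2(q)\times\SL_2(q)$ that meets both factors trivially.

\begin{proposition}\label{std2}
Let $q>2$. After replacing $\fs$ by an isomorphic system, every essential subgroup is standard.
\end{proposition}
\begin{proof}
Suppose that $Q_1$ is essential. Then $L_1\le\SL_2(q)\times\SL_2(q)$ by Lemma~\ref{basic}(ii). Each projection of $L_1$ is $\SL_2(q)$ or a Sylow $2$-subgroup of it. The kernel of one projection has odd order and embeds as a normal subgroup of the other image, so it is trivial. Thus $L_1\cong\SL_2(q)$. Since $D_1$ centralizes $Z$, $Q_1$ is standard by \eqref{coroots}.

Suppose that $Q_2$ is essential. The $p'$-group $C_{L_2}(S_5)$ normalizes $T_2$, as in Lemma~\ref{schur}. So Lemma~\ref{sl2} applies to $L_2/C_{L_2}(S_5)$ acting on $S_5$, and then $L_2\cong\SL_2(q)$ by Lemma~\ref{schur}. A generator $d$ of $D_2$ acts on $S_5/Z$ and $Z$ as $c^{-1}$ and $c$, where $c$ generates $\K^\times$. So $d=\delta(\lambda,\mu)$ for some $\lambda,\mu$.

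The group $L_2$ is generated by two conjugates of $T_2$, and $C_{Q_2/S_5}(T_2)=W/S_5$ has index $q$ in a group of order $q^3$. So $L_2$ fixes a non-trivial element of $W/S_5$, and $d$ centralizes $X_4$ or $X_3$. In the first case $Q_2$ is standard by \eqref{coroots}. In the second, $\lambda\mu=1$, so $c^{-1}=\lambda^2$ and $c=\lambda$, which forces $q=4$. For $q=4$ the commutator relations are preserved by the map that fixes $X_2$ and $X_6$ elementwise and sends
\[x_1(t)\mapsto x_1(t^2),\qquad x_3(t)\leftrightarrow x_4(t),\qquad x_5(t)\mapsto x_5(t)x_6(t^2).\]
This automorphism of $S$ normalizes the group of diagonal automorphisms, which contains $D$. Conjugating $\fs$ by it returns us to the first case.
\end{proof}

For $q=2$ the reduced systems, both here and in Section~\ref{s:unitary}, were determined by Oliver \cite{Oli}. We do not use this.

\begin{theorem}
The Main Theorem holds for $G=\G_2(2^n)$.
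\end{theorem}
\begin{proof}
For $q>2$, combine Propositions~\ref{ess2}, \ref{std2} and \ref{one} with Theorem~\ref{recog}. Let $q=2$. By Proposition~\ref{one} we may assume that $Q_2$ is essential.

By the squaring formula above, the elements of order $4$ in $Q_2$ generate a self-centralizing subgroup $A\cong4\times4$, and $S/A\cong2^2$. Let $M$ be the model of $N_\fs(Q_2)$. As $|\Aut(A)|=96$, we have $M/Q_2\cong\Sym(3)$ and $M/A\cong2\times\Sym(3)$. An element of order $3$ is fixed-point-free on $A$, so $M$ splits over $A$ by the Frattini argument. A Sylow $3$-normalizer in $\Aut(A)$ has shape $3:\mathrm{Dih}(8)$ and contains only one subgroup $2\times\Sym(3)$. So $M$ is unique up to isomorphism, and we may assume that $N_\fs(Q_2)$ is the same as in $\fs_S(\G_2(3))$.

The group $\Out(Q_1)\cong\mathrm{O}_4^+(2)$ has a normal Sylow $3$-subgroup $3^2$, which $\Out_S(Q_1)$ inverts. So $\fs$ is determined by the subgroup $O_3(\Out_\fs(Q_1))$ of $3^2$. If this is trivial, Proposition~\ref{one} applies. Otherwise there are five choices. A graph automorphism of $\G_2(3)$ normalizing $S$ interchanges the two quaternion subgroups of $Q_1$, and so interchanges two of the choices. Hence at most four systems, up to isomorphism, have both $Q_1$ and $Q_2$ essential.

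The groups $\G_2(2)$, $\G_2(3)$, $\mathrm{M}_{12}$ and $2^3{\cdot}\PSL_3(2)<\G_2(3)$ give four such systems \cite{ATLAS}. They are distinct: only the first has a proper focal subgroup, only the second has $|\Out_\fs(Q_1)|=18$, and only the last has $O_2(\fs)\ne1$.
\end{proof}

\section{Fusion Systems on a Sylow $p$-subgroup of $\G_2(p^n)$ for $p$ Odd}

In this section $G=\G_2(q)$ with $q$ odd. The subgroup $S_4$ is $Z(Q_2)$ if $p=3$ and $\Phi(Q_2)$ if $p\ge5$. In both cases commutation is a symplectic form on $Q_2/S_4\cong\K^2$ with values in $Q_2'/[Q_2',Q_2]\cong X_4$. If $p\ge5$ and $2\le j\le5$, commutation with a regular element is a bijection $S_j/S_{j+1}\to S_{j+1}/S_{j+2}$.

\begin{lemma}\label{reg}
Let $E\in\es(\fs)$ contain a regular element $x$. Then $p\ge5$, $EW$ is the line of $x$, and $E\cap Q_1=S_j$ for some $j\in\{5,6\}$. Moreover $\Phi(E)=S_{j+1}$, and $Z(E)=Z$ if $j=5$.
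\end{lemma}
\begin{proof}
We use Lemmas~\ref{basic}(i) and \ref{ess}(ii) repeatedly. By Lemma~\ref{smallp}, $p\ge5$. If $S_5\not\le E$, then $S_5$ does not centralize $Z(E)$, so there is $y\in Z(E)\setminus Q_2$. As $y$ commutes with $x$, it is regular, and $E\cap Q_1=C_{Q_1}(y)=Z$.

If $S_5\le E$, then $Z(E)=C_{Q_2}(x)=Z$. Suppose that $E\cap Q_1>S_5$. Commutation with $x$ gives $E\cap S_4>S_5$. An element of $Z_2(E)$ centralizes $(E\cap S_4)/Z$, so it lies in $Q_1$. It commutes with $x$ modulo $Z$, so it lies in $S_5$. Thus $S_5=Z_2(E)$ and $E\cap Q_2=C_E(S_5)$ are characteristic in $E$, and it follows that $S_4\le E$. If $E\cap W>S_4$, the same argument gives $S_4=Z_3(E)$. Otherwise $S_4=E\cap Q_2$. So $S_4$ is characteristic in $E$, and it follows that $W\le E$. Then $W=C_{E\cap Q_2}(S_4/Z)$ is characteristic too, and $S$ stabilizes $E>W>S_4>S_5>Z>1$, a contradiction.

So $E\cap Q_1=S_j$ with $j\in\{5,6\}$. Then $S_{j+1}\le\Phi(E)\le S_j$, and $E$ lies in the line of $x$. The group $S_{j-1}$ induces a subgroup of order $q$ in $\Out_S(E)$ that centralizes $E/S_j$ and $S_j$. By Lemma~\ref{count}(i), both $|E:S_j|$ and $|S_j:\Phi(E)|$ are at least $q$, as required.
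\end{proof}

\begin{lemma}\label{inR}
Let $E\in\es(\fs)$ with $E<Q_2$ and $E\not\le Q_1$. Then $E$ is $S$-conjugate to $X_1S_4$, or $p\ge5$ and $E$ is $S$-conjugate to $X_1S_5$.
\end{lemma}
\begin{proof}
Conjugation by $X_2$ and then by $X_3$ takes any element of $Q_2\setminus Q_1$ into $X_1S_5$. Suppose that there is $y\in Z(E)\setminus S_4$. Then $y\notin Q_1$, since otherwise $E\le C_{Q_2}(y)\le W$. So we may assume that $y\in X_1S_5$. Now $C_{Q_2}(y)$ is $X_1S_4$ if $p=3$ and $X_1S_5$ if $p\ge5$. It is abelian, so it equals $E$.

Suppose that $Z(E)\le S_4$. Lemma~\ref{ess}(ii), applied to $E\ge Z(E)\ge1$, shows that $p\ge5$ and $S_4\le E$. Then $Z(E)=S_5$. If $E/S_4$ spans $Q_2/S_4$ over $\K$, then $Z_2(E)=S_4$ and $Q_2$ stabilizes $E>S_4>S_5>1$, which is impossible. So we may assume that $E\le X_1S_4$. This group stabilizes $E>S_5>1$, so it equals $E$.
\end{proof}

\begin{lemma}\label{stdR}
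If $Q_2$ is essential, then it is standard and $L_2$ acts on $Q_2/S_4$ as $\SL_2(q)$. If $q=3$, then $L_2$ is also irreducible on $S_4/X_4$.
\end{lemma}
\begin{proof}
Like $T_2$, the group $L_2$ centralizes $Q_2'/[Q_2',Q_2]$. So it preserves the symplectic form, and induces $T_2$ or $\SL_2(q)$ on $Q_2/S_4$. The kernel $Y$ is a $p'$-group. By \eqref{coroots} it suffices to show that $Y=1$. This is clear if $p\ge5$. If $p=3<q$, then $N_{L_2}(T_2)$ is strongly $3$-embedded by Lemmas~\ref{reg} and \ref{ess}(iii). It contains $Y$, so $L_2/Y\cong\SL_2(q)$, and Lemma~\ref{schur} applies.

Let $q=3$. Then $L_2$ is faithful on $Q_2/S_4\oplus S_4/X_4$, and induces on each summand $\SL_2(3)$ or a group of order $3$. A non-trivial kernel on one summand is a normal $2$-subgroup of $\SL_2(3)$ on the other, so it contains an involution central in $L_2$. The eigenspaces of this involution split $Q_2/X_4$ into two modules of dimension $2$. But $[X_1,X_2,X_2]\not\le X_4$. So both kernels are trivial.
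\end{proof}

The weight computation in the next proof comes from \cite{PS} and \cite{vB1}. Here a single instance of it covers all the candidates.

\begin{proposition}\label{essodd}
Either $\es(\fs)\subseteq\{Q_1,Q_2\}$, or $q=7$ and $O_7(\fs)=1$.
\end{proposition}
\begin{proof}
Let $E$ be maximal among the essential subgroups other than $Q_1$ and $Q_2$. If $p=3$, then $|[W,S]|=|S:W|=q^2$ and $|[W,x_1(1)]|=q$. So $E\ne W$ by Lemma~\ref{count}(ii), and $E\not\le W$ as $W$ is abelian. By the graph automorphism if $p=3$, and by Lemma~\ref{inQ} otherwise, we may assume that $E\not\le Q_1$. So we may take $E$ as in Lemma~\ref{reg} or \ref{inR}. In all cases $EQ_1=S$, $E\cap Q_1=S_j$ with $j\in\{4,5,6\}$, and $N_S(E)=ES_{j-1}$.

Suppose that $E<Q_2$ and that $Q_2$ is essential. By Lemma~\ref{stdR}, $E$ is $\fs$-conjugate to a subgroup between $S_j$ and $W$. This subgroup is normal in $S$ if $j=4$, and in $Q_1$ if $j=5$. So $E$ is not fully normalized, a contradiction. Hence no essential subgroup properly contains $E$.

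Put $L=O^{p'}(\Out_\fs(E))$ and $T=\Out_S(E)\cong X_{j-1}$. Let $V=E$ if $E$ is abelian, and $V=E/Z(E)$ otherwise. In the second case $N_S(E)$, and hence $L$, centralizes $Z(E)$. So $V$ is always a faithful $L$-module. We have $V/C_V(T)\cong S/Q_1$ and $[V,T]\cong X_j$, and the commutator formulas show that Lemma~\ref{sl2} applies.

Given $c\in\K^\times$, extend the element of Lemma~\ref{sl2}(ii) to a $p'$-element $\phi\in\Aut_\fs(S)$. Then $\phi$ has the same order as $c$. It normalizes $Q_1$ and $Q_2$, since for $p=3$ it normalizes $N_S(E)=Q_2$. It acts as $c^{-1}$ on $S/Q_1$, so it is $C$-conjugate to some $\delta(c^{-1},\mu)$. The latter acts on $Z=Q_1'$ as $c^{-3}\mu^2$.

Suppose that $j<6$, and take $c=-1$. Then $\mu^2=1$, so $\phi$ inverts $Z$. But $\phi$ centralizes $Z$: either $E$ is non-abelian and $Z\le Z(E)$, or $Z$ embeds in $C_V(T)/[V,T]$. Hence $j=6$. Now $\phi$ normalizes the line $EW$, so $\mu=c^{-1}$, and it acts on $Z=[V,T]$ as $c$. Thus $c^6=1$ for all $c\in\K^\times$, and $q=7$. Finally, $E$ is irreducible under $L$ and not normal in $S$, so $O_7(\fs)=1$.
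\end{proof}

We need Mitchell's theorem \cite{Mit}, in the form given in \cite[Tables 8.12 and 8.13]{BHR}. For $q$ odd, a proper irreducible subgroup of $\Sp_4(q)$ lies in a conjugate of one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\SL_2(q)\wr2$, $\GL_2(q).2$, $\SL_2(q^2).2$ or $\mathrm{GU}_2(q).2$;
\item $\Sp_4(q_0)$ or $\Sp_4(q_0).2$, for a proper subfield $\GF(q_0)$;
\item $2^{1+4}.\Alt(5)$, $2^{1+4}.\Sym(5)$, $2.\Alt(6)$, $2.\Sym(6)$ or $2.\Alt(7)$, where $q=p$; or
\item $\SL_2(q)$.
\end{enumerate}

\begin{proposition}\label{stdQ}
Let $p\ge5$ and let $Q_1$ be essential. If $L_1$ normalizes a proper non-zero $\K$-subspace of $Q_1/Z$, then $q=5$ and the subspace is $S_4/Z$. If $q>7$, then $Q_1$ is standard.
\end{proposition}
\begin{proof}
We have $L_1<\Sp_4(q)$, and each non-trivial element of $T_1$ has a single Jordan block. So an invariant subspace is $S_j/Z$ with $j\in\{3,4,5\}$. Its orthogonal space is invariant too. As $O_p(L_1)=1$, the group $L_1$ is faithful on the plane $W/S_5$ if $j\ne4$, and on the plane $S_4/Z$ if $j=4$. Hence $L_1\cong\SL_2(q)$, and $D_1=h_\alpha(\K^\times)$ by \eqref{coroots}. The element $h_\alpha(c)$ acts on $X_4$ and $X_5$ as $c$ and $c^3$. If $j\ne4$, then $L_1$ centralizes $S_5/Z$, so $c^3=1$ for all $c$, which is false. If $j=4$, taking determinants gives $c^4=1$ for all $c$, so $q=5$.

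Let $q>7$, so that $L_1$ is irreducible. In case (a), the $p$-elements act quadratically. In case (b), the identity $(x_1(t)-1)^3=t^3(x_1(1)-1)^3\ne0$ on $Q_1/Z$ would put every cube of $\K$ in a proper subfield. The groups in (c) have order prime to $p$. So (d) holds, $L_1\cong\SL_2(q)$, and $Q_1$ is standard by \eqref{coroots}.
\end{proof}

\begin{theorem}
The Main Theorem holds for $G=\G_2(p^n)$ with $p$ odd.
\end{theorem}
\begin{proof}
By Proposition~\ref{essodd} and Theorem~\ref{small}, we may assume that $\es(\fs)\subseteq\{Q_1,Q_2\}$. Each essential subgroup is standard, except possibly $Q_1$ when $q\in\{5,7\}$. This follows from Lemma~\ref{stdR}, Proposition~\ref{stdQ} and, for $p=3$, the graph automorphism. By Proposition~\ref{one} and Theorems~\ref{recog} and \ref{small}, only one case remains: $q\le7$, both $Q_1$ and $Q_2$ are essential, and $1\ne O_p(\fs)\le W$.

If $q=3$, then $L_i$ is irreducible on $Q_i/Z(Q_i)$ and on $Z(Q_i)/Q_i'$. The first fact gives $O_3(\fs)\le Z(Q_1)\cap Z(Q_2)=Z(S)$. The second then gives $O_3(\fs)\le Q_1'\cap Q_2'=1$, a contradiction.

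So $q\in\{5,7\}$ and $S$ has maximal class. As $L_2$ is irreducible on $Q_2/S_4$ and on $S_5$, the subgroup $O_p(\fs)$ is $S_4$ or $S_5$. By Proposition~\ref{stdQ}, $q=5$ and $O_5(\fs)=S_4$, which is centric. Let $M$ be the model. Then $M/S_4$ contains a Sylow $5$-subgroup of $\GL_3(5)=\SL_3(5)\times4$ and has no non-trivial normal $5$-subgroup. So it contains $\SL_3(5)$. The extension does not split, since otherwise $S$ would have class $3$. So $M/S_4$ contains no non-trivial scalar, and $M=5^3{\cdot}\SL_3(5)$. This group is unique because $H^2(\SL_3(5),5^3)$ has order $5$ \cite{Bell}.
\end{proof}

\section{Fusion Systems on a Sylow $p$-subgroup of $\PSU_4(p^n)$}\label{s:unitary}

In this section $G=\PSU_4(q)$.

\begin{proposition}\label{essU}
Let $E\in\es(\fs)$. Then $E\in\{Q_1,Q_2\}$, or $q=2$ and $Q_2$ is a characteristic subgroup of $E$.
\end{proposition}
\begin{proof}
By Lemma~\ref{inQ}, and since $Q_2$ is abelian, we may assume that $E$ contains a regular element $x$. Let $t$ be its image in $S/Q_2=\KK$, and put
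\[Y=C_{Q_2}(x)=\{(0,m,z)\mid b(t,m)=0\},\]
a group of order $q^2$. We use Lemmas~\ref{basic}(i) and \ref{ess}(ii) repeatedly.

Suppose that $W\not\le E$. Then $W$ does not centralize $Z(E)$, so there is $y\in Z(E)\setminus Q_2$. It lies in the line of $x$, and hence so does $E\le C_S(y)$. Thus $E\cap W=Y$ and $|E|\le q^3$. The group $A=\{g\in S\mid[g,x]\in Y\}$ has index at most $q$ in $S$, and $[E,A]\le Y$ by bilinearity. So $A$ induces a subgroup of order at least $q^2\ge|[E,A]|$ in $\Out_S(E)$. But $[E,w]\le Z$ for $w\in W\setminus E$, contrary to Lemma~\ref{count}(ii).

Hence $W\le E\trianglelefteq S$ and $Z=[W,x]\le\Phi(E)$. By Lemma~\ref{count}(i), $|S:E|\le|E:W|$, so $|E:W|>q$. Thus $E$ does not lie in the line of $x$, and $Z(E/Z)=W/Z$. Since $S$ stabilizes $E>W>Z>1$, it follows that $Z$ is not characteristic in $E$.

In particular $Z(E)\ne Z$, which forces $EQ_2/Q_2\le\K t$. So $|E\cap Q_2|>q^3$, while abelian subgroups of $E$ not contained in $Q_2$ have order at most $q|Y|=q^3$. Therefore $E\cap Q_2$ is characteristic in $E$, and then $Q_2\le E$. If $p$ were odd, $Z=[Q_2,E,E]$ would be characteristic. So $p=2$ and $Y=Z(E)=\{(0,at,z)\mid a,z\in\K\}$. The group $Q_2:\K t$ stabilizes $E>Q_2>Y>1$, so it equals $E$.

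Suppose that $q>2$. For $\tau\in\K^\times$, commutation with $\tau t$ is a bijection $c_\tau:Q_2/Y\to Y$. For distinct $\tau,\rho\in\K^\times$, formula \eqref{action} gives
\[c_\tau\circ c_\rho^{-1}:(a,z)\mapsto\tau\rho^{-1}\big(a,\ z+(\tau+\rho)N(t)a\big).\]
The $(q-1)$th power of each such map has fixed group $Z$. So $Z$ is characteristic in $E$, a contradiction.
\end{proof}

\begin{remark}
For $p\ge5$, regular elements have order $p$ and their centralizers do not lie in $Q_1$. The case $W\not\le E$ above deals with these centralizers, which Lemma~8.7 of the arXiv version of \cite{vB1} overlooks.
\end{remark}

\begin{proposition}\label{stdQU}
Let $Q_1$ be essential. If $p=2$, then $L_1$ is the direct factor $\SL_2(q)$ of $\Omega_4^+(q)$ that contains $T_1$. If $q>3$, then $Q_1$ is standard.
\end{proposition}
\begin{proof}
On $V=Q_1/Z$ we have $T_1=\{1+uJ\mid u\in\K\}$, where $\ker J=\operatorname{im}J=W/Z$. The only element of $\Theta$ that centralizes $Z$ and acts on $W/Z$ as a scalar $c\in\K^\times$ is $\delta(c^{-1},c^2)=h_\beta(c)$. So $Q_1$ is standard if $L_1\cong\SL_2(q)$ and $D_1$ acts on $W/Z$ by scalars. If $p=2$, then $W/Z$ is totally singular, so $T_1$ is a Sylow $2$-subgroup of a direct factor of $\Omega_4^+(q)$. Then $L_1$ is this factor, and we are done.

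Let $q>3$ be odd. Take another Sylow $p$-subgroup $T'=\{1+uJ'\}$ of $L_1$, and put $X=\langle T_1,T'\rangle$. Then $O_p(X)=1$ by Lemma~\ref{ess}(iii). Extend scalars to the algebraic closure of $\K$. In any composition factor of $X$, an eigenvector $v\in\ker J$ of $J'J$ gives a submodule $\langle v,vJ'\rangle$. So the non-trivial factors have dimension $2$, and $T_1$ is faithful on each. By Dickson's theorem \cite[II.8.27]{Hup}, an irreducible finite group of degree $2$ generated by Sylow $p$-subgroups of odd order $q>3$ is conjugate to $\SL_2(q)$. Thus $X$ is a subdirect product of at most two copies of $\SL_2(q)$. The kernel of a projection is a $p'$-group, so it is central, and $X\cong\SL_2(q)$ by Lemma~\ref{schur}.

The fixed space of the central involution of $X$ is a summand on which $X$ acts trivially. It is zero because $\ker J=\operatorname{im}J$. So $V$ has two non-trivial factors. In suitable bases $X$ acts on both as $\SL_2(q)$, with $1+uJ$ acting as the same transvection. The two representations therefore differ by an inner automorphism, and the $p'$-elements of $N_X(T_1)$ act on $W/Z$ as scalars.

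It remains to show that $X=L_1$. Since $C_V(X)=0$, the fixed planes of distinct Sylow $p$-subgroups of $L_1$ meet trivially. So $L_1$ has at most $q^2+1$ Sylow $p$-subgroups. If one of them, $T''$, lay outside $X$, then the $q+1$ groups $\langle T'',T\rangle\cong\SL_2(q)$ with $T\in\syl_p(X)$ would pairwise share only the Sylow $p$-subgroup $T''$. They would contain $1+q(q+1)$ Sylow $p$-subgroups, which is too many.
\end{proof}

The next result is the step for which \cite{vB1} uses the classification of finite simple groups. That paper suggests trying to show that there are $q^2+1$ Sylow $p$-subgroups, and then quoting the classification of split BN-pairs of rank $1$. We obtain the count from Lemma~\ref{parseval} and then identify the group directly.

\begin{proposition}\label{omega}
Let $T=\Aut_S(Q_2)$ be a Sylow $p$-subgroup of $L\le\Aut(Q_2)$, and suppose that $N_L(T)$ is strongly $p$-embedded in $L$. Then $O^{p'}(L)$ is conjugate to $\Omega_4^-(q)$ in $\Aut(Q_2)$.
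\end{proposition}
\begin{proof}
Write $V=Q_2$ additively. By \eqref{action}, a $T$-submodule not contained in $Z$ contains $Z$, and one not contained in $W$ contains $W$. Also, every $m\in\KK$ is orthogonal to some $t\ne0$. So each vector of $W$, and each character of $V/Z$, is fixed by a non-trivial element of $T$.

\emph{Step 1. $L$ has $q^2+1$ Sylow $p$-subgroups, and $V=Z\oplus W^g$ for $g\notin N_L(T)$.}

Take $L_0$ and $U=V_1/V_0$ as in Section~\ref{s:prelim}. Lemma~\ref{count}(i) with $A=T$ gives $W<V_1$ and $V_0<Z$. Write bars for images in $U$, and let $g\in L_0\setminus N_L(T)$. By \eqref{gen}, a vector in $\bar Z\cap\bar W^g$ is fixed by $L_0$, and so is a character that is trivial on $\bar Z+\bar W^g$. Hence $U=\bar Z\oplus\bar W^g$. With $a=|\bar Z|$, this gives $|U|=a^2q^2$. As $L_0$ has at least $q^2+1$ Sylow $p$-subgroups, Lemma~\ref{parseval} gives $q^2+1\le a(q+1)$. So $a=q$ and $U=V$.

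This holds for every choice of $L_0$. So $\langle T,t^g\rangle$ is irreducible on $V$ for all $g\in L\setminus N_L(T)$ and $1\ne t\in T$, and therefore $V=Z\oplus W^g$. By Lemma~\ref{parseval}, $L$ has at most $q^2+q$ Sylow $p$-subgroups. Their number is $1$ modulo $q^2$, so Step 1 follows.

Fix $g\notin N_L(T)$ and put $T^-=T^g$. Then $V=Z^g\oplus(W\cap W^g)\oplus Z$, where $Z^g=\{(u,e(u),*)\}$ and $W\cap W^g=\{(0,m,j(m))\}$ for additive maps $e$ and $j$. In coordinates adapted to this decomposition, $t\in T$ acts by \eqref{action} with $N(t)u$ replaced by
\begin{equation}\label{nu}
\nu_t(u)=N(t)u+b(t,e(u))-j(tu).
\end{equation}
Each Sylow $p$-subgroup permutes the others regularly. So for $0\ne t\in\KK$ there is $s_t\in T^-tT^-$ interchanging $T$ and $T^-$. It reverses the three summands. Since $T^-$ centralizes $Z^g$ and $V/W^g$, the element $s_t$ maps $Z^g$ to $Z$ by $\nu_t$.

\emph{Step 2. $\nu_t(u)=N(t)u$ for all $t$ and $u$.}

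The element $s_1^{-1}s_t$ normalizes $T$, so it extends to an automorphism of $S=V:T$. By Proposition~\ref{aut}, its action $\gamma_t=\nu_t\circ\nu_1^{-1}$ on $Z$ is semilinear. Put $\gamma_0=0$. By \eqref{nu},
\[\gamma_{t+t'}-\gamma_t-\gamma_{t'}=b(t,t')\,\nu_1^{-1}.\]

We first show that each $\nu_t$ is a scalar. This is clear if $q=p$, so let $q\ge4$. Every additive map $\K\to\K$ is uniquely a $\K$-linear combination of the field automorphisms $\sigma$. Let $f_\sigma(t)$ and $a_\sigma$ be the coefficients of $\sigma$ in $\gamma_t$ and in $\nu_1^{-1}$. By semilinearity, the functions $f_\sigma$ have disjoint supports. If $a_\sigma=0$, then $f_\sigma$ is additive, so it is zero or is supported on at least half of $\KK$. If $a_\sigma\ne0$, then for each $t'\ne0$ the equation $f_\sigma(t+t')=f_\sigma(t)$ has exactly $q$ solutions. The fibre sizes $k_c=|f_\sigma^{-1}(c)|$ then satisfy
\[\sum_ck_c^2=q^2+q(q^2-1),\qquad\text{so}\qquad\sum_c(k_c-q)^2=q^2-q.\]
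Hence $k_0<2q\le q^2/2$, and $f_\sigma$ is supported on more than half of $\KK$. Some $a_\sigma$ is non-zero, so $f_{\sigma'}=0$ and $a_{\sigma'}=0$ for all $\sigma'\ne\sigma$. As $\gamma_1=1$, we have $\sigma=1$, and every $\nu_t$ is a scalar.

By \eqref{nu} and Lemma~\ref{homog}, $\Delta(t)=\nu_t-N(t)$ satisfies $\Delta(ct)=c\Delta(t)$. If $\Delta(t)\ne0$, then $\nu_{ct}=0$ for $c=-\Delta(t)/N(t)$. But $\nu_{ct}$ is invertible. This proves Step 2.

In the new coordinates, $T$ therefore lies in the group $\Omega=\Omega_4^-(q)$ of the form $N(m)-uz$. Let $\Lambda$ be the unitriangular group that stabilizes $V>W^g>Z^g>0$, and fix $t\ne0$. Both $s_t$ and a Weyl element of $\Omega$ lie in $\Lambda t\Lambda$ and reverse the summands. They are equal by Lemma~\ref{bruhat}. Hence $O^{p'}(L)=\langle T,T^{s_t}\rangle=\Omega$.
\end{proof}

\begin{theorem}
The Main Theorem holds for $G=\PSU_4(p^n)$.
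\end{theorem}
\begin{proof}
Let $q>2$. If $Q_2$ is essential, then Propositions~\ref{essU} and \ref{omega} and Lemma~\ref{ess}(iii) show that $L_2$ is conjugate to $\Omega_4^-(q)$. Its Cartan subgroup $D_2$ has a subgroup of order $(q-1)/(2,q-1)$ that centralizes $W/Z$. The group $C_\Theta(W/Z)=\{\delta(\lambda,\lambda^{-1})\mid\lambda\in\K^\times\}$ is cyclic, so this subgroup is $h_\alpha(\K^\times)$. Thus $Q_2$ is standard. The result now follows from Propositions~\ref{essU}, \ref{stdQU} and \ref{one} and Theorems~\ref{recog} and \ref{small}.

Let $q=2$, $L=\Aut_\fs(Q_2)\le\GL_4(2)\cong\Alt(8)$ and $T=\Aut_S(Q_2)$. By Gasch\"utz's theorem, the model of $N_\fs(Q_2)$ is $Q_2:L$. As $Q_2$ is a free $T$-module of rank $1$, $T$ contains no transvection and its centralizer is a $2$-group. So we may take $T=\langle(12)(34),(12)(56)\rangle$.

For $t=(12)(34)$, the group $C_L(t)$ is $T$, $\langle(567)\rangle T$ or $\langle(568)\rangle T$, and similarly for the other two involutions of $T$. Two $3$-cycles arising in this way are disjoint. Otherwise they would generate an $\Alt(5)$ on five points, whose Sylow $2$-subgroups are not conjugate to $T$. So at most two involutions of $T$ give a $3$-cycle.

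If some $3$-cycle arises, the involutions of $T$ are not all conjugate in $L$. By Burnside's theorem $L$ has a normal $2$-complement, and this is generated by the $3$-cycles. So $L$ is conjugate to $\langle(127)\rangle T\cong\Sym(3)\times2$ or to $\langle(127),(348)\rangle T\cong\Sym(3)\times\Sym(3)$. If no $3$-cycle arises, then $N_L(T)$, which is $T$ or $\Alt(4)$, either equals $L$ or is strongly $2$-embedded. In the last case $L$ is conjugate to $\Omega_4^-(2)$, by Proposition~\ref{omega} and the Frattini argument. Thus $L$ is one of five groups up to conjugacy:
\[T,\quad\Alt(4),\quad\Omega_4^-(2),\quad\Sym(3)\times2,\quad\Sym(3)\times\Sym(3).\]

If $Q_1$ is not essential, then $\fs=N_\fs(Q_2)$ by Proposition~\ref{essU}, and (i), (ii) or (vii) holds. Otherwise $\fs$ is generated by $N_\fs(Q_2)$ and the preimage of $L_1$ in $\Aut(Q_1)$. By Proposition~\ref{stdQU}, and since $\Out(Q_1)\cong\mathrm{O}_4^+(2)$, this preimage depends only on $S$. So each $L$ gives at most one further system. In the order displayed, these are realized by $Q_1:\Sym(3)$, $Q_1:(\Sym(3)\times3)$, $\PSU_4(2)$, $2^3:\PSL_3(2)$ and $\PSL_4(2)$.
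\end{proof}

\end{document}
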